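# Corecursion by Tabulation: A Short Proof of the CHP Fixed Point Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Compositional Heterogeneous Productivity (CHP), due to Kim, Nam and Hur, rests on a fixed point theorem: a sufficiently productive function on a nonempty mixture of coinductive types has exactly one fixed point. Such theorems are usually proved by constructing coherent approximations and taking their limit.

We give a proof that needs neither coherence nor completeness. Each of these types is a retract of a product of sets, and on that product the fixed point equation is an ordinary recursive definition.

The argument covers the 1-productive, semi-well-founded, partial, second-order and indexed forms of the theorem. It also removes the asymptotic stability hypothesis from the second-order forms.

## 1 Introduction

An equation $x=f(x)$ defines an infinite object only when it has exactly one solution. Kim, Nam and Hur [8] establish this by assigning to $f$ a *productivity*, a relation recording which parts of the input determine each part of the output. Their fixed point theorem turns this information into a solution, and their Rocq library Coco is built on it.

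The basic form of the theorem concerns *1-productive* functions. A stronger form allows any *semi-well-founded* productivity, and has a partial version that handles functions such as `filter`. A *second-order* form defines a function and certifies its productivity at the same time. These results are stated in [8] without printed proofs. We prove all of them from the definitions.

### 1.1 The Approach through Limits

**The standard argument.** The established method is Banach's [3, 11]. One shows that every coherent sequence of trees has a limit and that the iterates of $f$ are coherent. One then shows that their limit solves the equation at every level, and that agreement at every level implies equality. For general trees the first step takes the most care. The children of a node depend on its shape, so the approximations must be shown to agree on that shape before their children can be combined.

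**Problem with the stronger forms.** For a semi-well-founded productivity, the iterates may converge to a point that is not fixed (§6.1). The general theories therefore use limits of transfinite coherent families [4, 6], or stronger completeness properties and a maximality argument [10, 12]. At second order, one must also show that productivity survives the limit.

### 1.2 Challenges and Our Approach

For streams there is another route. A stream is a function on $\mathbb N$, and its entries can be defined by recursion, as Bertot and Komendantskaya do [2]. Extending this route to CHP raises three questions.

1. What replaces $\mathbb N$ when the nodes of the solution depend on the solution?
2. What order drives the recursion, given that CHP levels need not be well-founded?
3. How is the productivity of a second-order solution obtained?

We answer the first with a *total decoder*, which turns any assignment of labels to addresses into a tree. For the second, we rank addresses instead of levels. For the third, we identify addresses so that every assignment decodes to a productive function.

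The basic theorem then takes three short lemmas, and each stronger form reuses them with a different rank or address set. Beyond ordinary set theory with choice, we use only the finality property that defines coinductive types.

**Outline.** §2 explains the method informally, and §3 recalls the types. §4 proves the first-order theorems and §5 the second-order theorem. §6 gives two examples. §7 discusses earlier work and §8 the limitations.

## 2 Key Ideas

Consider finite or infinite lists of numbers. Call a finite list an *address*. A *table* says, for each address, what follows that prefix: a number, the end of the list, or a blank.

**Every table describes a list.** To encode a list, fill in the entries at its prefixes and leave the others blank. To decode a table, start from the empty prefix and repeatedly look up the prefix produced so far, reading a blank as the end of the list. Entries off this route are ignored, so tables need no consistency condition. Moreover, $\mathrm{dec}(\mathrm{enc}(x))=x$.

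**The equation becomes a recursion.** Replace $x=f(x)$ by

$$t(w)=\mathrm{enc}\bigl(f(\mathrm{dec}(t))\bigr)(w)\qquad\text{for every address }w.$$

If $f$ is 1-productive, the right side reads $t$ only at shorter addresses. The equation therefore defines $t$ by recursion. Applying $\mathrm{dec}$ to both sides gives $\mathrm{dec}(t)=f(\mathrm{dec}(t))$.

**What is saved.** A limit is useful only for a coherent family, and coherence must be maintained while the family is built. The decoder has no precondition, so our recursion carries no invariant. It also yields the fixed point equation exactly, with no passage from finite levels to equality.

## 3 Coinductive Type

We recall the types of [8] in their indexed form. The non-indexed form is the case of a single index.

**Containers.** A container [1] over a set $I$ has a set of *shapes*, and a set $\deg(s)(a)$ for each shape $s$ and $a\in I$. A *position of $s$* is a triple $d=(s,a,e)$ with $e\in\deg(s)(a)$, and $a$ is its *index*. The container sends a family $(X_a)_{a\in I}$ to the set of terms $s(x_d)_d$. Here $d$ ranges over the positions of $s$, and $x_d\in X_a$ when $d$ has index $a$.

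A semantic polynomial functor in [8] comes with an isomorphism to such a functor that respects maps and relators. We identify the two.

**Final coalgebras.** An $I$-indexed family $\mathcal E$ of containers over $I$ defines coinductive types $\nu\mathcal E(i)$, its final coalgebra. We leave the bijections fold and unfold implicit. Finality means the following. Suppose each $z\in Z_i$ is assigned a term $s(z_d)_d$ of $\mathcal E(i)(Z)$. Then exactly one family of maps $h:Z_i\to\nu\mathcal E(i)$ satisfies $h(z)=s(h(z_d))_d$.

**Type trees.** A *coinductive-leafed type tree* (CTT) $\mathcal C$ is built inductively from leaves $\langle\mathcal E,i\rangle$ and nodes $\mathcal F\,\hat\circ\,\vec{\mathcal C}$. In a node, $\mathcal F$ is a container over some set $A$ and $\vec{\mathcal C}$ is an $A$-indexed family of CTTs.

| | Leaf $\langle\mathcal E,i\rangle$ | Node $\mathcal F\,\hat\circ\,\vec{\mathcal C}$ |
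|---|---|---|
| Type $[\![\mathcal C]\!]$ | $\nu\mathcal E(i)$ | $\mathcal F(\lambda a.[\![\vec{\mathcal C}(a)]\!])$ |
| Root container | $\mathcal E(i)$ | $\mathcal F$ |
| Child $\mathcal C_a$ | $\langle\mathcal E,a\rangle$ | $\vec{\mathcal C}(a)$ |

The shapes and positions of $\mathcal C$ are those of its root container. We write $\mathcal C_d=\mathcal C_a$ when $d$ has index $a$. In both cases, each $x\in[\![\mathcal C]\!]$ is uniquely a term $s(x_d)_d$ with $x_d\in[\![\mathcal C_d]\!]$.

## 4 First-order Productivity

### 4.1 Equality-up-to and Productivity

The definitions in this subsection are those of [8]. We add the notation $l_a$ in order to treat leaves and nodes together.

| | Leaf | Node |
|---|---|---|
| Levels | $n\in\mathbb N$ | $\mathsf{None}$, or $\mathsf{Some}(k)$ with each $k(a)$ a level of $\mathcal C_a$ |
| Least level $\bot$ | $0$ | $\mathsf{None}$ |
| Uniform level $\bar n$ | $n$ | $\mathsf{Some}(\lambda a.\bar n)$ |
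| Child level $l_a$ | $n_a=\max(n-1,0)$ | $\mathsf{None}_a=\bot$ and $\mathsf{Some}(k)_a=k(a)$ |

Again $l_d=l_a$ when $d$ has index $a$. *Hyper-levels* are defined in the same way, but allow $\infty$ at leaves, with $\infty_a=\infty$.

Any two elements are *equal up to* $\bot$. For $l\ne\bot$,

$$s(x_d)_d\equiv_l s'(y_d)_d\iff s=s'\ \text{ and }\ x_d\equiv_{l_d}y_d\text{ for every position }d\text{ of }s.\tag{1}$$

This recursion is well-founded: the CTT decreases at a node, and the number decreases at a leaf. We call the corresponding principle *level induction*. It shows at once that each $\equiv_l$ is an equivalence relation.

The reflexive relation $\le$ on levels and hyper-levels is generated by four rules.

- **(O1)** At a leaf, it is the usual order.
- **(O2)** $\mathsf{None}\le l$.
- **(O3)** $\mathsf{Some}(k)\le\mathsf{Some}(k')$ if $k(a)\le k'(a)$ for all $a$.
- **(O4)** $\mathsf{Some}(k)\le\mathsf{None}$ if the node has exactly one shape and $k(a)\le\bot$ for all $a$.

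A *productivity* $p$ relates levels of a domain CTT to levels of a codomain CTT. A function $f$ is *$p$-productive* if, for all $l,x,y$,

$$\bigl(x\equiv_{l'}y\text{ whenever }p(l',l)\bigr)\implies f(x)\equiv_l f(y).$$

It is *1-productive* if it is $u$-productive, where

$$u(l',l)\iff\forall n\in\mathbb N.\ \bigl(l\le\bar n\implies n\ge1\text{ and }l'\le\overline{n-1}\bigr).$$

This is $u_{\mathbb Z}(1)$ of [8]. The other two clauses of that definition hold automatically, because $n\mapsto n-1$ is somewhere defined and unbounded.

### 4.2 Tabulation

A *path* of $\mathcal C$ is either the empty word $\varepsilon$, or a word $dw$ where $d$ is a position of any shape of $\mathcal C$ and $w$ is a path of $\mathcal C_d$. Taking children repeatedly defines $\mathcal C_w$ and $l_w$. Note that $\bot_w=\bot$.

An *address* is a path $w$ such that $\mathcal C_w$ does not have exactly one shape. A *table* $t$ assigns to each address $w$ a shape of $\mathcal C_w$ or a blank $*$. Its subtable at a position $d$ is $t_d(w)=t(dw)$. The *window* of a level or hyper-level is

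$$\mathrm{win}(l)=\{\text{addresses }w : l_w\ne\bot\}.$$

Every address $w$ lies in $\mathrm{win}(\bar n)$ once $n$ exceeds its length, since each step turns $\bar n$ into $\bar n$ or $\overline{n-1}$.

**Lemma 4.1 (Tabulation).** *If $[\![\mathcal C]\!]\ne\emptyset$, there are maps $\mathrm{enc}$ from $[\![\mathcal C]\!]$ to tables and $\mathrm{dec}$ from all tables to $[\![\mathcal C]\!]$ such that, for every level $l$:*

- *(a) $\mathrm{dec}(\mathrm{enc}(x))=x$;*
- *(b) if $x\equiv_l y$, then $\mathrm{enc}(x)$ and $\mathrm{enc}(y)$ agree on $\mathrm{win}(l)$;*
- *(c) if $t$ and $t'$ agree on $\mathrm{win}(l)$, then $\mathrm{dec}(t)\equiv_l\mathrm{dec}(t')$.*

*Proof.* We treat together all CTTs of nonempty type that are subtrees of $\mathcal C$ or leaves over some $\mathcal E$ occurring in $\mathcal C$. For $x=s(x_d)_d$, define by recursion on addresses

$$\mathrm{enc}(x)(\varepsilon)=s,\qquad \mathrm{enc}(x)(dw)=\begin{cases}\mathrm{enc}(x_d)(w)&\text{if }d\text{ is a position of }s,\\ *&\text{otherwise.}\end{cases}$$

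Call a shape *realized* if some element has it, and choose a realized default shape for each CTT. Given a table $t$, let $s=t(\varepsilon)$ if $\varepsilon$ is an address and $t(\varepsilon)$ is a realized shape. Otherwise let $s$ be the default. Put

$$\mathrm{dec}(t)=s\bigl(\mathrm{dec}(t_d)\bigr)_d .$$

Since $s$ is realized, every $[\![\mathcal C_d]\!]$ occurring here is nonempty. At nodes, the equation defines $\mathrm{dec}$ by recursion on the CTT. At leaves it does so by finality, where $Z_i$ is the set of tables of $\langle\mathcal E,i\rangle$ if that type is nonempty, and $Z_i=\emptyset$ otherwise.

(a) On $\mathrm{enc}(x)$ the decoder selects the shape of $x$, because that shape is either stored at $\varepsilon$ or is the only one. Hence $h=\mathrm{dec}\circ\mathrm{enc}$ satisfies $h(s(x_d)_d)=s(h(x_d))_d$. So $h$ is the identity, by uniqueness in finality at leaves and by induction at nodes.

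(b) Induct on $w\in\mathrm{win}(l)$. We have $l\ne\bot$, so by (1), $x$ and $y$ have a common shape $s$ and $x_d\equiv_{l_d}y_d$ at its positions. If $w=\varepsilon$, both entries are $s$. If $w=dv$, either $d$ is not a position of $s$ and both entries are blank, or the induction hypothesis applies to $v\in\mathrm{win}(l_d)$.

(c) Use level induction, the case $l=\bot$ being trivial. If $l\ne\bot$, then $\varepsilon$ is either in $\mathrm{win}(l)$ or not an address. So the decoder selects the same shape for $t$ and $t'$. The subtables $t_d$ and $t'_d$ agree on $\mathrm{win}(l_d)$, and the induction hypothesis and (1) apply. ∎

**Lemma 4.2 (Monotonicity of Windows).** *If $l\le m$, then $\mathrm{win}(l)\subseteq\mathrm{win}(m)$.*

*Proof.* In each of (O1)–(O4), the conclusion $l\le m$ gives $l_a\le m_a$. Hence $l_w\le m_w$ for every path $w$. If $m_w=\bot\ne l_w$, this inequality comes from (O4). Then $\mathcal C_w$ has exactly one shape, so $w$ is not an address. ∎

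### 4.3 Fixed Point

The next lemma is well-founded recursion, transferred along a retraction.

**Lemma 4.3 (Recursion on Tables).** *Let $T=\prod_{w\in W}L_w$, with $*\in L_w$ for all $w$. Let $\mathrm{Enc}:X\to T$ and $\mathrm{Dec}:T\to X$ satisfy $\mathrm{Dec}\circ\mathrm{Enc}=\mathrm{id}$. For $f:X\to X$, put $G=\mathrm{Enc}\circ f\circ\mathrm{Dec}$.*

*Suppose the members of $V\subseteq W$ have ordinal ranks such that, for $w\in V$, the entry $G(t)(w)$ depends only on the entries of $t$ at members of $V$ of smaller rank. Then some $t$ agrees with $G(t)$ on $V$. If $V=W$, then $f$ has a unique fixed point.*

*Proof.* Let $t$ be blank outside $V$. For $w\in V$, define recursively $t(w)=G(t_{<w})(w)$, where $t_{<w}$ keeps the entries of smaller rank and is blank elsewhere. By hypothesis, $t(w)=G(t)(w)$.

If $V=W$, then $t$ is the only fixed point of $G$, by induction on rank. Applying $\mathrm{Dec}$ to $t=G(t)$ shows that $f$ fixes $\mathrm{Dec}(t)$. If $f$ fixes $y$, then $G$ fixes $\mathrm{Enc}(y)$, so $\mathrm{Enc}(y)=t$ and $y=\mathrm{Dec}(t)$. ∎

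For a $p$-productive $f:[\![\mathcal C]\!]\to[\![\mathcal C]\!]$ we take $G=\mathrm{enc}\circ f\circ\mathrm{dec}$. Applying Lemma 4.1(c), productivity and Lemma 4.1(b), in that order, gives

$$\text{for }w\in\mathrm{win}(l),\quad G(t)(w)\text{ depends only on the entries of }t\text{ in }\bigcup_{l':\,p(l',l)}\mathrm{win}(l').\tag{2}$$

**Theorem 4.4 (1-Productive Functions; [8, §4.5]).** *If $[\![\mathcal C]\!]\ne\emptyset$, every 1-productive $f:[\![\mathcal C]\!]\to[\![\mathcal C]\!]$ has a unique fixed point.*

*Proof.* Let the rank of an address $w$ be the least $n$ with $w\in\mathrm{win}(\bar n)$. If $u(l',\bar n)$, then $n\ge1$ and $l'\le\overline{n-1}$. By Lemma 4.2, all addresses in $\mathrm{win}(l')$ then have rank below $n$. By (2), Lemma 4.3 applies with $V$ the set of all addresses. ∎

**Corollary 4.5 ($1/n$-Productive Functions).** *The conclusion also holds if $f$ is $p$-productive and some relational power $p^n$ is contained in $u$.*

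*Proof.* Using productivity $n$ times shows that $f^n$ is 1-productive. Let $x$ be its unique fixed point. Since $f^n$ also fixes $f(x)$, we have $f(x)=x$. Every fixed point of $f$ is fixed by $f^n$, and so equals $x$. ∎

### 4.4 Semi-Well-Founded Productivity

Let $\le_{hp}$ be the relation on hyper-levels generated by (O1)–(O3). Following [8, Appendix D], the *semi-accessible* levels for $p$ are generated by four rules.

- **(S1)** $\bot$ is semi-accessible.
- **(S2)** If $m$ is semi-accessible and $l\le m$, then so is $l$.
- **(S3)** If every $l'$ with $p(l',l)$ is semi-accessible, then so is $l$.
- **(S4)** If every member of a set $Q$ of levels is semi-accessible, and $l\le b$ for every hyper-level $b$ that is a $\le_{hp}$-upper bound of $Q$, then so is $l$.

The productivity $p$ is *semi-well-founded* if every level is semi-accessible.

**Lemma 4.6 (Covering).** *In (S4), $\mathrm{win}(l)\subseteq\bigcup_{m\in Q}\mathrm{win}(m)$.*

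*Proof.* Define a hyper-level $\bigvee Q$ by recursion on the CTT. At a leaf it is the supremum in $\mathbb N\cup\{\infty\}$. At a node it is $\mathsf{None}$ if $Q\subseteq\{\mathsf{None}\}$, and $\mathsf{Some}(\lambda a.\bigvee\{m_a:m\in Q\})$ otherwise. By induction and (O1)–(O3), it is a $\le_{hp}$-upper bound of $Q$. So $l\le\bigvee Q$.

By construction, $(\bigvee Q)_a=\bigvee\{m_a:m\in Q\}$, and $\bigvee Q=\bot$ exactly when $Q\subseteq\{\bot\}$. Hence $\mathrm{win}(\bigvee Q)=\bigcup_{m\in Q}\mathrm{win}(m)$. Now apply Lemma 4.2. ∎

**Theorem 4.7 (Partial and Semi-Well-Founded Fixed Points; [8, Appendix D]).** *Let $[\![\mathcal C]\!]\ne\emptyset$, and let $f:[\![\mathcal C]\!]\to[\![\mathcal C]\!]$ be $p$-productive. There is an $x$ with $f(x)\equiv_l x$ for every semi-accessible $l$. If $p$ is semi-well-founded, then $f$ has a unique fixed point.*

*Proof.* Let $V$ be the union of the windows of the semi-accessible levels. Let the rank of $w\in V$ be the least ordinal height of a derivation by (S1)–(S4) whose conclusion $l$ has $w\in\mathrm{win}(l)$.

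Such a derivation of least height ends with (S3). Indeed, in the other rules the window of the conclusion is covered by the windows of the premises, by $\mathrm{win}(\bot)=\emptyset$ and Lemmas 4.2 and 4.6. Thus, whenever $p(l',l)$, all addresses in $\mathrm{win}(l')$ lie in $V$ and have smaller rank than $w$.

By (2), Lemma 4.3 gives a table $t$ that agrees on $V$ with $\mathrm{enc}(f(x))$, where $x=\mathrm{dec}(t)$. For semi-accessible $l$, Lemma 4.1(a) and (c) give

$$f(x)=\mathrm{dec}(\mathrm{enc}(f(x)))\equiv_l\mathrm{dec}(t)=x.$$

If $p$ is semi-well-founded, then $V$ contains every address, and the last clause of Lemma 4.3 applies. ∎

## 5 Second-order Productivity

### 5.1 Definition

We treat the indexed form directly. Fix a set $J$ and, for each $j\in J$, CTTs $\mathcal A_j,\mathcal B_j$ with a productivity $p_j$ between them. Let

$$X=\prod_{j\in J}\bigl([\![\mathcal A_j]\!]\to[\![\mathcal B_j]\!]\bigr).$$

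For a level $l$ of $\mathcal B_j$, write $x\sim_{j,l}y$ if $x\equiv_{l'}y$ whenever $p_j(l',l)$. For $g,h\in X$, write $g\approx_{j,l}h$ if $x\sim_{j,l}y$ always implies $g_j(x)\equiv_l h_j(y)$.

Call $F:X\to X$ *second-order productive* if, for all $j,l,g,h$,

$$\bigl(g\approx_{j',l'}h\text{ for all }j'\text{ and all levels }l'\text{ of }\mathcal B_{j'}\text{ with }u(l',l)\bigr)\implies F(g)\approx_{j,l}F(h).\tag{3}$$

This is the hypothesis of [8, Appendix A.2]. For a single index it is that of [8, §5.2].

### 5.2 Fixed Point

In [8], the last assertion of the following theorem requires an *asymptotic stability condition* on $p_j$. We assume nothing about $p_j$.

**Theorem 5.1 (Second-order Productive Functions).** *If $X\ne\emptyset$, every second-order productive $F:X\to X$ has a unique fixed point $g$. Moreover, each $g_j$ is $p_j$-productive.*

*Proof.* Let $P$ consist of the $g\in X$ with $g\approx_{j,l}g$ for all $j,l$. These are exactly the families in which each $g_j$ is $p_j$-productive. By (3), $F$ maps $P$ into $P$.

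*Tables for $P$.* For an address $w$ of $\mathcal B_j$, consider the equivalence relation on $[\![\mathcal A_j]\!]$ generated by all $\sim_{j,l}$ with $w\in\mathrm{win}(l)$. Write $[x]_w$ for the class of $x$. Take the triples $(j,w,[x]_w)$ as new addresses, with the same possible entries as $w$, and put

$$\mathrm{Enc}(g)(j,w,[x]_w)=\mathrm{enc}(g_j(x))(w),\qquad \mathrm{Dec}(t)_j(x)=\mathrm{dec}\bigl(\lambda w.\,t(j,w,[x]_w)\bigr).$$

Since $X\ne\emptyset$, the type $[\![\mathcal B_j]\!]$ is nonempty whenever an argument $x$ exists. For $g\in P$, the table $\mathrm{Enc}(g)$ is well defined by Lemma 4.1(b), and $\mathrm{Dec}(\mathrm{Enc}(g))=g$ by Lemma 4.1(a).

If $x\sim_{j,l}y$, then $[x]_w=[y]_w$ for all $w\in\mathrm{win}(l)$. Lemma 4.1(c) therefore gives

$$t,t'\text{ agree at all }(j,w,c)\text{ with }w\in\mathrm{win}(l)\implies\mathrm{Dec}(t)\approx_{j,l}\mathrm{Dec}(t').\tag{4}$$

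Taking $t'=t$ shows that $\mathrm{Dec}$ takes values in $P$.

*Existence.* Give $(j,w,[x]_w)$ the rank $n$ that $w$ has in Theorem 4.4. Suppose $t$ and $t'$ agree at all ranks below $n$. By Lemma 4.2 and (4), $\mathrm{Dec}(t)\approx_{j',l'}\mathrm{Dec}(t')$ whenever $u(l',\bar n)$. By (3) and $x\sim_{j,\bar n}x$,

$$F(\mathrm{Dec}(t))_j(x)\equiv_{\bar n}F(\mathrm{Dec}(t'))_j(x).$$

The encodings of the two sides agree at $w$, by Lemma 4.1(b). So Lemma 4.3 applies to $F:P\to P$ and gives a fixed point in $P$.

*Uniqueness in $X$.* Let $g,h\in X$ be fixed points. We show by induction on $n$ that $g\approx_{j,l}h$ for all $j$ and all $l\le\bar n$. If $u(l',l)$, then $n\ge1$ and $l'\le\overline{n-1}$, so the induction hypothesis supplies the premise of (3). Its conclusion is the claim.

Thus $g_j(x)\equiv_{\bar n}h_j(x)$ for all $n$. By Lemma 4.1(b) the two encodings are equal, and by Lemma 4.1(a) so are the elements. ∎

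## 6 Examples

### 6.1 A Fixed Point Missed by Iteration

Let $A=\mathbb N\cup\{\infty\}$. Represent $\{0,1\}^A$ by the one-shape node with one child of constant type $\{0,1\}$ for each index $a\in A$. A level other than $\mathsf{None}$ amounts to a subset $U\subseteq A$, and $\equiv_U$ is agreement on $U$. Put

$$f(x)(a)=\max\{x(b):b<a\},\qquad\max\emptyset=0.$$

Let $p$ relate $\{b\}$ to $U$ when $b<a$ for some $a\in U$. Then $f$ is $p$-productive. By (S3) and induction on $A$, all singletons are semi-accessible, and hence so is every $U$. Theorem 4.7 applies, and the fixed point is the constant $0$.

The iterates of $f$ from the constant $1$ converge coordinatewise to the function that is $0$ on $\mathbb N$ and $1$ at $\infty$. This function is not fixed. The recursion on tables instead defines the entry at $\infty$ once, after all the others.

### 6.2 A Productivity without Asymptotic Stability

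Represent $\mathbb N\to\mathsf{stream}$ with a separate index for each argument. Its levels are $\mathsf{None}$ and $\mathsf{Some}(k)$ for $k:\mathbb N\to\mathbb N$. Let $p$ be the identity relation on levels, and put

$$F(g)(x)(a)=\bigl(\mathsf{head}(x(a))+1\bigr)::g(\mathsf{tail}\circ x)(a).$$

Condition (3) is trivial at $\mathsf{None}$ and when $k$ is identically $0$. For any other $k$, it follows from the premise at $l'=\mathsf{Some}(\lambda a.\max(k(a)-1,0))$. By Theorem 5.1, the fixed point is $p$-productive.

Asymptotic stability fails for this $p$. At the unbounded level $l=\mathsf{Some}(\lambda a.a)$, it would require $p(\bar1,\bar1)$ to imply $p(\bar1,l)$. So the theorem of [8] does not apply to this productivity claim.

## 7 Related Work

The framework and the theorem statements are due to Kim, Nam and Hur [8], apart from the removal of asymptotic stability.

The closest method is that of Bertot and Komendantskaya [2]. They conjugate a stream equation by the bijection between streams and functions on $\mathbb N$, and rewrite the result into a structural recursion for a syntactic class of equations. We replace the bijection by a retraction, which exists for every nonempty CTT, and obtain the recursion order from productivity.

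The other ingredients are classical. Describing infinite trees by labelled addresses is standard [5]. The decoder follows a table where it can and otherwise takes a default, as does the usual retraction of a sequence space onto a nonempty closed subset [7, §2]. The transfer of fixed points in Lemma 4.3 is a form of the rolling rule [9].

Matthews [11], Di Gianantonio and Miculan [6], and Charguéraud [4] obtain fixed points from complete families of equivalences. Capretta, Hutton and Jaskelioff [3] characterize contractions on streams and extend the characterization to final coalgebras of containers. Priess-Crampe and Ribenboim [12] and Matsikoudis and Lee [10] treat generalized ultrametric spaces. The abstract theorems in this line of work cover more spaces than ours. Applying one to CHP still requires proofs of completeness and contractivity, in addition to the proof of the abstract theorem.

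## 8 Limitations and Future Work

**Mechanization.** The proofs above have not been machine-checked. Our comparison is with the published methods of §7, and we have not examined Coco's Rocq proof scripts. A formalization would show how much of the saving carries over to the library.

**Choice.** We use choice to select the default shapes in Lemma 4.1. It is unnecessary when only finitely many CTTs are involved or when defaults are given explicitly. Coco uses indefinite description only for semi-accessibility, and unique choice elsewhere. A direct formalization of our proof would use the stronger axiom for the other fixed point theorems as well.
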